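\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\UT}{UT}
\DeclareMathOperator{\T}{T}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ev}{ev}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bb}{\mathrm{b}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\Bohr}[1]{{#1}^{\mathrm{Bohr}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{mainthm}{Main Theorem}
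\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Bohr compactifications of unipotent and parabolic groups]
{Bohr compactifications of unipotent and parabolic groups over rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the computation of the definable and classical Bohr compactifications
of triangular matrix groups to all split unipotent group schemes $U$ and to their
semidirect products with affine group schemes. Over a commutative Noetherian ring
$R$, the Bohr compactification of $U(R)$ is an explicit central extension of
$U(\hat R)$, where $\hat R$ is the profinite completion of $R$. We determine
exactly the commutative rings over which this holds for every $U$. As an
application, we obtain coordinatewise formulas for maximal unipotent and parabolic
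subgroups of Chevalley groups of all types, bad characteristic included.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Gismatullin, Jagiella and Krupi\'nski \cite{GJK} used model-theoretic connected
components to compute the definable and classical Bohr compactifications of the
unitriangular and triangular groups $\UT_n(R)$ and $\T_n(R)$ over a unital ring
$R$. Their formulas involve two ascending sequences of additive groups.
Krupi\'nski and Rzepecki \cite{KR} showed that both sequences are constant from
the second term on, and Krupi\'nski \cite{Kru} found the optimal number of steps
in the generation theorem behind this. The resulting compactification of
$\UT_n(R)$ consists of matrices with entries in the Bohr compactification of
$(R,+)$ on the first superdiagonal, and in the profinite completion $\hat R$ above
it. In particular, it is a central extension of $\UT_n(\hat R)$. In another
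direction, Bekka described the Bohr compactifications of finitely generated
nilpotent groups and of arithmetic groups \cite{Bek1}. He also expressed the Bohr
compactification of a semidirect product through representations with finite
orbits, and applied this to the Heisenberg group over a commutative ring
\cite{Bek2}.

So the explicit results on unipotent groups concern either finitely generated
groups or groups whose commutator relations are bilinear. Our objective is to
treat an arbitrary triangular polynomial group law over an arbitrary commutative
ring. The difficulty lies in small characteristic, where commutators involve
expressions such as $st^p$ or $s^pt-st^p$, and the kernel of a commutator pairing
need not be an ideal. For discrete rings the answer is as follows. Here $U(I)$ is
the congruence subgroup of level $I$; split unipotent groups are defined in
Section~\ref{sec:prel}.

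\begin{mainthm}
For a commutative unital ring $R$, the following are equivalent.
\begin{enumerate}[(i)]
\item For every split unipotent group $U$ over $R$, the kernel of
$\Bohr{U(R)}\to U(\hat R)$ is central.
\item For every ideal $I$ of finite index and every $e\geq1$, the ideal generated
by $\{x^e:x\in I\}$ contains the square of an ideal of finite index.
\end{enumerate}
These conditions hold for all Noetherian rings. When they hold, the kernel in
\textup{(i)} is
\[\varprojlim_I\Bohr{\bigl(U(I)/[U(R),U(I)]\bigr)},\]
where $I$ ranges over the ideals of finite index.
\end{mainthm}

Theorem~\ref{thm:bohr} gives the extension itself, and it is more general in three
ways. It covers definable Bohr compactifications and topological rings. It covers
the semidirect products $L\ltimes U$ with $L$ an affine group scheme, in terms of
the compactification of $L(R)$; for a torus $L$, only compactifications of abelian
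groups remain in the answer. Finally, for a fixed $U$ it restricts $R$ only at the
primes dividing an explicit integer $N(U)$. Since $N(\UT_n)=1$, this explains why
no hypothesis is needed in \cite{GJK,KR}. In Theorem~\ref{thm:parabolic} we derive
coordinatewise formulas for parabolic subgroups of Chevalley groups. In type $A$
that theorem allows noncommutative rings. It thus contains the formulas of
\cite{GJK,KR} for $\UT_n(R)$ and $\T_n(R)$, and it describes the first
superdiagonal for $\T_n(R)$ explicitly.

For example, the maximal unipotent subgroup of $\Sp_4(R)$ is $R^4$ with the
product
\[(t,a,b,c)(t',a',b',c')=(t+t',\,a+a',\,b+b'+ta',\,c+c'+2tb'+t^2a').\]
If $R$ is Noetherian, e.g.\ $\Z[X]$ or $\F_2[X]$, its Bohr compactification is
\[\Bohr{(R,+)}\times\Bohr{(R,+)}\times\hat R\times\hat R\]
with the same product, where $t$ and $a'$ are projected to $\hat R$ in the last
two coordinates. For $R=\Z[X_1,X_2,\dots]$ this description is false
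(Example~\ref{ex:sp4}), although its counterpart for $\UT_n(R)$ is true.

The Main Theorem can be read as a unipotent analogue of the centrality of the
congruence kernel for elementary Chevalley groups over Noetherian rings, due to
A.~Rapinchuk and I.~Rapinchuk \cite{RR}. The proofs are different. Our main tool
is Lemma~\ref{lem:key} on biadditive maps. It combines Ramsey's theorem with a
classical device from the theory of functional equations, namely removing unknown
summands one at a time by difference operators (see e.g.\ \cite{Sze}). The passage
to semidirect products follows the idea of \cite{Bek2}.

\section{Preliminaries}\label{sec:prel}

Rings are unital. They are commutative, except in case (A) of
Subsection~\ref{sub:parabolic}. A \emph{representation} is always
finite-dimensional and unitary. Characters take values in $S^1=\R/\Z$ and are
identified with one-dimensional representations. We write $[g,h]=ghg^{-1}h^{-1}$.

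We work in the following two settings at once.
\begin{enumerate}
\item[(D)] $R$ is a first-order structure expanding a ring. A set is
\emph{admissible} if it is definable with parameters. A homomorphism from a
definable group to a compact group is \emph{admissible} if it is definable in the
sense of \cite{GPP}: preimages of disjoint closed sets are separated by a
definable set.
\item[(T)] $R$ is a topological ring. A set is \emph{admissible} if it is closed,
and a homomorphism if it is continuous. Matrix groups and groups of points of
affine group schemes are topologized through closed embeddings into affine spaces
(for $\mathrm{GL}_n$, through $g\mapsto(g,g^{-1})$).
\end{enumerate}
A discrete ring belongs to both settings, with the full structure or the discrete
topology. We denote by $\bb G$ the universal admissible compactification of a
group $G$. It is the classical Bohr compactification in (T), and the definable one
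in (D). In (D) we have $\bb G=\bar G/\bar G^{00}_R$ by \cite{GPP}, where bars
denote interpretations in a monster model and $\bar G^{00}_R$ is the smallest
$R$-type-definable subgroup of bounded index. Put $\hat R:=\varprojlim R/I$, the
limit being over the admissible two-sided ideals of finite index. By \cite{GJK},
this is the Bohr compactification of the ring $R$, and in (D) it equals
$\bar R/\bar R^{00}_R$.

Admissible representations are closed under sums, tensor products,
subrepresentations, restrictions, and induction from admissible subgroups of
finite index. The preimage of a clopen set under an admissible homomorphism is
admissible. If $K\leq(R,+)$ is admissible, so is the largest ideal
$\{r:RrR\subseteq K\}$ contained in $K$.

\begin{remark}\label{rem:stab}
The stabilizer of an admissible character $\chi$ of an admissible normal subgroup
$W$ is admissible. This is clear in (T). In (D), choose a definable set $E$ with
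$\ker\chi\subseteq E\subseteq\chi^{-1}[(-\frac14,\frac14)]$. A character with
values in $(-\frac14,\frac14)$ is trivial, so $g$ fixes $\chi$ if and only if
$[g,w]\in E$ for all $w\in W$.
\end{remark}

We recall three standard facts. The first follows from the Peter--Weyl theorem.

\begin{fact}\label{fact:PW}
Two compactifications of a group are isomorphic if the same irreducible
representations factor through them. Every irreducible representation of a closed
subgroup of a compact group occurs in the restriction of a representation of the
whole group.
\end{fact}

\begin{fact}\label{fact:centre}
The centre of a compact nilpotent Lie group is open.
\end{fact}

Indeed, each $\Ad(g)$ is unipotent by nilpotency and semisimple by compactness. So
it is trivial, and $g$ centralizes the identity component. The next fact is the
product Ramsey theorem \cite[Section 5.1]{GRS}.

\begin{fact}\label{fact:ramsey}
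For all $n$ and $c$ there is $\ell$ such that every colouring of
$\{1,\dots,\ell\}^n$ with $c$ colours is constant on some box
$\prod_{k=1}^n\{j_k,j_k'\}$ with $j_k<j_k'$.
\end{fact}

A \emph{split unipotent group} over $R$ is a group scheme $U$ whose underlying
scheme is an affine space $\mathbb A^d_R$ and whose multiplication has the form
\[(gh)_i=g_i+h_i+P_i(g_1,\dots,g_{i-1};h_1,\dots,h_{i-1}),\qquad
P_i(0;\cdot)=P_i(\cdot\,;0)=0,\]
with polynomials $P_i$ over $R$. These are the groups admitting a central series
with quotients $\mathbb G_a$. Examples are $\UT_n$, unipotent radicals of
parabolic subgroups of split reductive groups, and all smooth connected unipotent
groups over a perfect field.

Let $U_i$ be the subgroup on which the first $i-1$ coordinates vanish, so that
$U_1=U$, $U_{d+1}=1$ and $[U_i,U]\subseteq U_{i+1}$. Let $x_i(s)$ be the point
with $i$-th coordinate $s$ and all other coordinates $0$. The map $x_i$ need not
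be a homomorphism. For an ideal $\fa$, put $U(\fa):=\ker(U(R)\to U(R/\fa))$ and
$U_i(\fa):=U_i(R)\cap U(\fa)$. The $i$-th coordinate identifies
$U_i(\fa)/U_{i+1}(\fa)$ with $(\fa,+)$, and $U_i(\fa)=x_i(\fa)U_{i+1}(\fa)$.

\section{Ideals and biadditive maps}

\subsection{Tame rings}

We first isolate the property of rings which governs our results.

\begin{definition}
An ideal $\fa$ of $R$ is \emph{almost cofinite} if there are an ideal $I$ of
finite index and $e\geq1$ such that $x^e\in\fa$ for all $x\in I$.

For a prime $p$, the ring $R$ is \emph{$p$-tame} if every admissible subgroup of
$(R,+)$ of $p$-power index which contains an almost cofinite ideal contains an
ideal of finite index. It is \emph{tame} if it is $p$-tame for all $p$.
\end{definition}

A product of two almost cofinite ideals is almost cofinite. If $H\leq(R,+)$ has
finite index, let $H^{(p)}\supseteq H$ be the subgroup for which $R/H^{(p)}$ is
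the $p$-primary quotient of $R/H$. Then $H$ is the intersection of finitely many
$H^{(p)}$, and these are admissible if $H$ is. So in a tame ring the defining
property holds for subgroups of any finite index.

\begin{proposition}\label{prop:tame}
The ring $R$ is $p$-tame in each of the following cases.
\begin{enumerate}[(i)]
\item $R/pR$ is Noetherian.
\item $R$ has no proper ideal of finite index.
\item We are in setting \textup{(D)} and $R$ has NIP.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $H$ have index $p^k$ and contain an almost cofinite ideal $\fa$. We may
assume that $p^k\in\fa$. The module $R/p^kR$ has a finite filtration by quotients
of $R/pR$, so $R/\fa$ is Noetherian. It has a nil ideal of finite index. This
ideal is nilpotent and the quotients of its successive powers are finite, so
$R/\fa$ is finite.

(ii) Here the only almost cofinite ideal is $R$.

(iii) It is shown in \cite{GJK} that under NIP the intersection of all definable
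subgroups of $(\bar R,+)$ of finite index equals that of all definable ideals of
finite index. Now use compactness.
\end{proof}

For discrete rings, tameness has a purely ring-theoretic form.

\begin{proposition}\label{prop:square}
Let $S$ be a discrete ring of positive characteristic. Every subgroup of $(S,+)$
of finite index contains an ideal of finite index if and only if $S$ has an ideal
$J$ of finite index with $J^2=0$. Consequently, a discrete ring is tame if and
only if it satisfies condition \textup{(ii)} of the Main Theorem.
\end{proposition}

\begin{proof}
($\leftarrow$) Let $H$ have finite index, and let $r_1,\dots,r_m$ represent $S/J$.
The ideal $\{s\in J:Ss\subseteq H\}$ is contained in $H$. It equals
$\{s\in J:r_is\in H\text{ for all }i\}$, so it has finite index.

($\rightarrow$) Every character of $(S,+)$ has finite image, so it vanishes on an
ideal of finite index. Hence every finite subgroup meets some ideal of finite
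index trivially. Suppose that no ideal of finite index has square zero. Then we
can choose recursively ideals $I_0\supseteq I_1\supseteq\cdots$ of finite index,
elements $x_n,y_n\in I_n$ and characters $\lambda_n$ such that
\[I_n\cap F_n=0,\quad\lambda_n(x_ny_n)\neq0,\quad\lambda_n(F_n)=0,\quad
\lambda_n(I_{n+1})=0,\]
where $F_n$ is the finite group generated by $\{x_iy_j:i,j<n\}$. For
$B\subseteq\omega$, the sum $\sum_{n\in B}\lambda_n$ is a well-defined character
of $\bigcup_nF_n$. Extend it to a character $\lambda_B$ of $S$. With
$m:=\max(i,j)$, we have
\[\lambda_B(x_iy_j)=\begin{cases}\lambda_m(x_iy_j)&\text{if }m\in B,\\
0&\text{otherwise.}\end{cases}\]
As $\lambda_\omega$ vanishes on an ideal of finite index, there is an infinite
$A\subseteq\omega$ such that $\lambda_\omega(x_iy_j)$ has a constant value $c$ for
$i,j\in A$. Taking $i=j$, we see that $c\neq0$. Choose $B\subseteq A$ with $B$ and
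$A\setminus B$ infinite, and an ideal $J$ of finite index on which $\lambda_B$
vanishes. There are $i<j<i'$ with $i,i'\in B$, $j\in A\setminus B$ and
$x_i-x_{i'}\in J$. Then $0=\lambda_B(x_iy_j)=\lambda_B(x_{i'}y_j)=c$, a
contradiction.

For the last assertion, apply this to $S=R/\fa$ with $\fa$ almost cofinite. Such a
ring has positive characteristic.
\end{proof}

\subsection{Biadditive maps given by monomials}

For integers $a,b\geq1$, put $\nu(a,b):=\gcd\{m^a-m^b:m\in\Z\}$ if $a\neq b$, and
$\nu(a,a):=1$. For $a\neq b$, a prime $p$ divides $\nu(a,b)$ exactly when $p-1$
divides $a-b$.

\begin{lemma}\label{lem:key}
Let $\fa$ be an ideal of $R$, $Z$ an abelian group, and
$F\colon\fa\times R\to Z$ a biadditive map of the form
\[F(s,t)=\sum_{k=1}^n\phi_k(s^{a_k}t^{b_k}),\]
where $a_k,b_k\geq1$ and the $\phi_k\colon\fa\to Z$ are arbitrary functions. Put
\[K:=\{s\in\fa:F(s,R)=0\},\qquad K':=\{t\in R:F(\fa,t)=0\},\]
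and assume that $K'$ has finite index in $R$. Then:
\begin{enumerate}[(i)]
\item the ideal $\fb:=\{r\in R:r\fa\subseteq K\}$ is almost cofinite;
\item $\nu RK\subseteq K$, where $\nu:=\prod_k\nu(a_k,b_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $n\geq1$. For $r\in R$, define an operator on functions
$f\colon\fa\times R\to Z$ by
\[(\partial_k(r)f)(s,t):=f(r^{b_k}s,t)-f(s,r^{a_k}t).\]
These operators are additive and commute with each other, and $\partial_k(r)$
annihilates the $k$-th summand of $F$.

(i) For any $r_1,\dots,r_n\in R$ we have
$\partial_1(r_1)\cdots\partial_n(r_n)F=0$, that is,
\begin{equation}\label{eq:box}
\sum_{S\subseteq\{1,\dots,n\}}(-1)^{|S|}
F\Bigl(s\prod_{k\notin S}r_k^{b_k},\ t\prod_{k\in S}r_k^{a_k}\Bigr)=0.
\end{equation}

\begin{claim}
There is $\ell$ such that for any $y_{k,j}\in R$ ($k\leq n$, $j\leq\ell$) there
are indices $j_k<j_k'$ with
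$\prod_k\bigl(y_{k,j_k}^{b_k}-y_{k,j_k'}^{b_k}\bigr)\in\fb$.
\end{claim}

\begin{proof}[Proof of Claim]
Fix a finite set $T$ of representatives of $R/K'$. Colour $(r_1,\dots,r_n)\in R^n$
by the family of cosets $t\prod_{k\in S}r_k^{a_k}+K'$, indexed by $t\in T$ and
$S\subseteq\{1,\dots,n\}$. There are finitely many colours, so
Fact~\ref{fact:ramsey} provides $\ell$. Given the $y_{k,j}$, choose $j_k<j_k'$
such that the colour is constant for $r_k\in\{y_{k,j_k},y_{k,j_k'}\}$.

Fix $s\in\fa$ and $t\in T$, and take the alternating sum of \eqref{eq:box} over
these $2^n$ choices. If $k\in S$, the term indexed by $S$ does not depend on the
choice of $r_k$: its first argument does not involve $r_k$, and its second
argument is constant modulo $K'$. So all terms with $S\neq\emptyset$ cancel. By
additivity, what remains is
\[F\Bigl(s\prod_k\bigl(y_{k,j_k}^{b_k}-y_{k,j_k'}^{b_k}\bigr),\,t\Bigr)=0.\]
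This holds for all $t\in T$, and hence for all $t\in R$.
\end{proof}

We apply the claim three times. First, let $\mathfrak p\supseteq\fb$ be prime. If
$R/\mathfrak p$ were infinite, we could choose $y_{k,1},\dots,y_{k,\ell}$ with
distinct $b_k$-th powers modulo $\mathfrak p$ for each $k$, contrary to the claim.
So $\mathfrak p$ has finite index and is maximal.

Second, there are fewer than $\binom{\ell}{2}^n$ such primes. Otherwise, assign
distinct primes $\mathfrak p_\eta\supseteq\fb$ to the possible choices
$\eta=(j_k<j_k')_{k\leq n}$. By the Chinese remainder theorem, we can arrange that
$y_{k,j_k}\equiv1$ and $y_{k,j_k'}\equiv0$ modulo $\mathfrak p_\eta$, for all
$\eta$ and $k$. Then no product from the claim lies in $\fb$. It follows that
$I:=\sqrt{\fb}$ has finite index.

Third, let $x\in I$ and take $y_{k,j}:=x^j$. The elements $1-x^m$ with $m\geq1$
are units modulo $\fb$, so the claim gives $x^e\in\fb$ for $e:=\ell\sum_kb_k$.

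(ii) For $m\in\Z$, the operator $\partial_k(m)$ acts on biadditive maps as
multiplication by $m^{b_k}-m^{a_k}$. So if $a_k\neq b_k$, some integer combination
of these operators acts on biadditive maps as multiplication by $\nu(a_k,b_k)$ and
annihilates the $k$-th summand. Apply all these combinations to $F$. The summands
with $a_k=b_k$ are functions of $st$, and our operators preserve this property.
Thus $\nu F(s,t)$ is a function of $st$. For $s\in K$ and $r,t\in R$, we get
$F(\nu rs,t)=\nu F(s,rt)=0$.
\end{proof}

\section{Bohr compactifications of unipotent and parabolic groups}

Throughout this section, $U$ is a split unipotent group of dimension $d$ over $R$.

\subsection{Commutator formulas}

The following weak substitute for the Chevalley commutator formula is all that we
need to know about $U$.

\begin{lemma}\label{lem:comm}
For all $i,l\leq d$ there is an identity in $U(R[X,Y])$ of the form
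\begin{equation}\label{eq:comm}
[x_i(X),x_l(Y)]=\prod_kx_{m_k}(c_kX^{a_k}Y^{b_k}),
\end{equation}
where the product is finite and ordered, $c_k\in R$, $m_k>i$ and $a_k,b_k\geq1$.
\end{lemma}

\begin{proof}
The commutator is trivial modulo $X$ and modulo $Y$. So it belongs to
$U_{i+1}((XY))$, where $(XY)$ is the ideal of $R[X,Y]$ generated by $XY$. If
$g\in U_m((XY))$ has $m$-th coordinate $\sum_kc_kX^{a_k}Y^{b_k}$, then
$g\in\prod_kx_m(c_kX^{a_k}Y^{b_k})\cdot U_{m+1}((XY))$. Repeat this for
$m=i+1,\dots,d$.
\end{proof}

Fix one such identity for each pair $(i,l)$. Put
$\nu_{il}:=\prod_k\nu(a_k,b_k)$ and
\[N(U):=\prod_{i,l}\nu_{il}.\]

\begin{example}\label{ex:N}
Let $U_\Phi$ be the maximal unipotent subgroup of a Chevalley group with root
system $\Phi$. Its coordinates come from writing elements as products of root
elements $x_\gamma(s)$, with the positive roots ordered by increasing height. For
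\eqref{eq:comm} we take the Chevalley commutator formula
\cite[Theorem 5.2.2]{Car}. If $\Phi$ is simply laced, only the exponents $(1,1)$
occur, so $N(U_\Phi)=1$. In types $B$, $C$ and $F$ we also meet $(1,2)$ and
$(2,1)$, so $N(U_\Phi)$ is a power of $2$. In type $G_2$ all exponents are at most
$3$, so only the primes $2$ and $3$ divide $N(U_\Phi)$.
\end{example}

\subsection{Unipotent groups and semidirect products}

Our first result holds over every commutative ring.

\begin{theorem}\label{thm:central}
For every admissible representation $\rho$ of $U(R)$ there is an admissible ideal
$\fc$ such that $\rho(U(\fc))$ is central in $\rho(U(R))$ and:
\begin{enumerate}[(i)]
\item $\fc$ is almost cofinite;
\item $N(U)\cdot(R/\fc)$ is finite;
\item if $R$ is $p$-tame for every prime $p\mid N(U)$, then $\fc$ has finite
index.
\end{enumerate}
\end{theorem}

Now let $L$ be an affine group scheme of finite presentation over $R$, possibly
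trivial, acting on $U$ by automorphisms. Put $G:=L\ltimes U$. For an admissible
ideal $I$ of finite index, let $X_I$ be the group of admissible characters of
$U(I)$ which are fixed by $U(R)$ and have a finite orbit under $L(R)$. Let
$C_I:=\Hom(X_I,S^1)$ be its compact dual, and $\ev\colon U(I)\to C_I$ the
evaluation map. Define
\[Q_I:=\bigl(U(R)\times C_I\bigr)\big/\{(u^{-1},\ev(u)):u\in U(I)\}.\]
This is a central extension of the finite group $U(R/I)$ by $C_I$. It becomes a
compact group when $C_I$ is declared open. The image of $\ev$ is dense, so the
natural map $U(R)\to Q_I$ has dense image. For $J\subseteq I$, restriction
$X_I\to X_J$ induces a continuous homomorphism $Q_J\to Q_I$ compatible with the
maps from $U(R)$.

\begin{theorem}\label{thm:bohr}
Assume that $R$ is $p$-tame for every prime $p\mid N(U)$; for instance, let $R$ be
Noetherian. Then
\[\bb G(R)\cong\bb L(R)\ltimes\varprojlim_IQ_I.\]
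The compactification map is the natural one on each factor, and the action extends
that of $L(R)$ on $U(R)$ by continuity. The group $\varprojlim Q_I$ is a central
extension of $U(\hat R)$ by $\varprojlim C_I$, the dual of $\varinjlim X_I$.
\end{theorem}

Taking $L=1$ in setting (D), we obtain a statement about connected components.

\begin{corollary}
Under the assumption of Theorem~\ref{thm:bohr},
\[[U(\bar R),U(\bar R^{00}_R)]\leq U(\bar R)^{00}_R\leq U(\bar R^{00}_R).\]
\end{corollary}

The next corollary follows from Theorem~\ref{thm:central}(i).

\begin{corollary}
If $R$ has no proper ideal of finite index, e.g.\ if it contains an infinite field
of any characteristic, then $\bb U(R)$ is abelian.
\end{corollary}

Some assumption such as splitness is necessary. Over $\bar\F_p$, the equations
$x^p=x$ on the entries cut out a subgroup scheme of $\UT_3$ whose group of points
is finite and nonabelian.

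We now prove the two theorems.

\begin{proof}[Proof of Theorem~\ref{thm:central}]
The closure of $\rho(U(R))$ is a compact nilpotent Lie group. By
Fact~\ref{fact:centre}, its centre $Z$ is open, hence of finite index. For
$1\leq i\leq d$ and $1\leq l\leq d+1$, call an admissible ideal $\fa$
\emph{$(i,l)$-good} if
\[\rho(U_{i+1}(\fa))\subseteq Z\quad\text{and}\quad
\rho(x_i(\fa))\text{ commutes with }\rho(U_l(R)).\]
The ideal $R$ is $(d,d+1)$-good. If $\fa$ is $(i,1)$-good, then
$\rho(U_i(\fa))\subseteq Z$. So $\fa$ is $(i-1,d+1)$-good if $i>1$, and
$\rho(U(\fa))$ is central if $i=1$. Therefore it suffices to pass from an
$(i,l+1)$-good ideal $\fa$ to an $(i,l)$-good ideal $\fa'\subseteq\fa$, keeping
track of (i)--(iii). The ideal $\fc$ is then reached after $d^2$ steps.

For $g\in U_i(\fa)$ and $h\in U(R)$ we have $[g,h]\in U_{i+1}(\fa)$, so
$\rho([g,h])\in Z$. Hence $\rho([g,h])$ is multiplicative in each variable. It is
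trivial when $g\in U_{i+1}(\fa)$, and also when $h\in U_{l+1}(R)$. It follows that
\[F\colon\fa\times R\to Z,\qquad F(s,t):=\rho([x_i(s),x_l(t)]),\]
is biadditive. By \eqref{eq:comm}, it has the form required in
Lemma~\ref{lem:key}, with $\phi_k(y):=\rho(x_{m_k}(c_ky))$. These functions map
$\fa$ into $Z$, because $m_k>i$. The value $F(s,t)$ depends only on the cosets of
$\rho(x_i(s))$ and $\rho(x_l(t))$ modulo $Z$. So the kernels $K$ and $K'$ of $F$
have finite index in $\fa$ and in $R$, respectively.

The group $K$ consists of those $s\in\fa$ for which $\rho(x_i(s))$ lies in the
centralizer of $\rho(x_l(R))$. This centralizer contains $Z$, so it is clopen, and
$K$ is admissible. Let $\fa'$ be the largest ideal contained in $K$. It is
$(i,l)$-good.

(i) By Lemma~\ref{lem:key}(i), $\fa'\supseteq\fb\fa$ with $\fb$ almost cofinite.
So if $\fa$ is almost cofinite, then so is $\fa'$.

(ii) By Lemma~\ref{lem:key}(ii), $\nu_{il}K\subseteq\fa'$. Suppose that $MR$ is
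covered by finitely many cosets of $\fa$, for some integer $M$. Then it is covered
by finitely many cosets of $K$, so $\nu_{il}MR$ is covered by finitely many cosets
of $\fa'$. Starting with $M=1$, we end with $M=N(U)$.

(iii) Suppose that $\fa$ has finite index. Then $K$ is an admissible subgroup of
finite index in $R$ which contains the almost cofinite ideal $\fb\fa$. If
$p\mid N(U)$, then $K^{(p)}$ contains an ideal of finite index by $p$-tameness. If
$p\nmid N(U)$, then $\nu_{il}$ acts invertibly on $R/K^{(p)}$. By
Lemma~\ref{lem:key}(ii), $K^{(p)}$ then contains the ideal generated by $K$, which
has finite index. Intersecting over the prime divisors of $[R:K]$, we see that
$\fa'$ has finite index.
\end{proof}

For Theorem~\ref{thm:bohr} we need the following variant of
\cite[Theorem A]{Bek2}. We include a proof, as we use it in both settings.

\begin{lemma}\label{lem:semi}
Let $\Lambda\ltimes W$ be a definable or topological semidirect product, and let
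$Q$ be the closure of the image of $W$ in $\bb(\Lambda\ltimes W)$.
\begin{enumerate}[(i)]
\item $\bb(\Lambda\ltimes W)=\bb\Lambda\ltimes Q$. An irreducible representation
of $W$ factors through $Q$ if and only if it occurs in the restriction of an
admissible representation of $\Lambda\ltimes W$.
\item Let $W_0\leq W$ be admissible, of finite index in $W$, and normal in
$\Lambda\ltimes W$. Let $\sigma$ be an irreducible representation of $W$ in which
$W_0$ acts through a scalar character $\chi$. Then $\sigma$ factors through $Q$ if
and only if $\chi$ is admissible and has a finite $\Lambda$-orbit.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The retraction onto $\Lambda$ induces a retraction of $\bb(\Lambda\ltimes W)$
onto $\bb\Lambda$ which is trivial on $Q$. The set $Q\cdot\bb\Lambda$ is compact
and dense, so $Q$ is the whole kernel. The second statement follows from
Fact~\ref{fact:PW}.

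(ii) Suppose that $\sigma$ occurs in $\rho|_W$ with $\rho$ admissible. Then $\chi$
is admissible, and all its conjugates occur in $\rho|_{W_0}$, so there are
finitely many of them.

Conversely, the stabilizer $\Gamma\leq\Lambda$ of $\chi$ has finite index and is
admissible by Remark~\ref{rem:stab}. The formula $\tilde\chi(\gamma w):=\chi(w)$
defines an admissible character of $\Gamma\ltimes W_0$. Induce it to
$\Lambda\ltimes W$. The restriction of the result to $W$ contains
$\Ind_{W_0}^W\chi$, which contains $\sigma$ by Frobenius reciprocity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bohr}]
Apply Lemma~\ref{lem:semi} to $L(R)\ltimes U(R)$. If an irreducible representation
$\sigma$ of $U(R)$ factors through $Q$, it is admissible. By
Theorem~\ref{thm:central}(iii) and Schur's lemma, there is an admissible ideal $I$
of finite index such that $U(I)$ acts in $\sigma$ through a scalar character. Such
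a character is necessarily fixed by $U(R)$. So, by Lemma~\ref{lem:semi}(ii), the
irreducible representations factoring through $Q$ are exactly those in which some
$U(I)$ acts through a scalar character belonging to $X_I$.

Since $C_I$ is central in $Q_I$ and has dual group $X_I$, these are exactly the
irreducible representations factoring through some $Q_I$, or equivalently through
$\varprojlim Q_I$. By Fact~\ref{fact:PW}, $Q\cong\varprojlim Q_I$. The last
assertion follows by passing to the limit in the central extensions
$1\to C_I\to Q_I\to U(R/I)\to1$ of compact groups.
\end{proof}

\subsection{Tameness is necessary}

For $D\geq1$, let $(R,+)$ act on $R^{D+1}$ by
\[(t\cdot v)_j:=\sum_{i=0}^j\binom jit^{j-i}v_i\qquad(0\leq j\leq D).\]
This action is dual to the translation $f(X)\mapsto f(X+t)$ of polynomials of
degree at most $D$. In the coordinates $t,v_0,\dots,v_D$, the semidirect product
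$H_D:=\mathbb G_a\ltimes\mathbb G_a^{D+1}$ is a split unipotent group defined over
$\Z$.

\begin{theorem}\label{thm:sharp}
If $R$ is not $p$-tame, then for some power $D$ of $p$ the kernel of
$\bb H_D(R)\to H_D(\hat R)$ is not central. Hence $R$ is tame if and only if the
kernel of $\bb U(R)\to U(\hat R)$ is central for every split unipotent group $U$
over $R$.
\end{theorem}

\begin{proof}
Let $H\leq(R,+)$ be admissible of index $p^k$, containing an almost cofinite ideal
$\fa$ but no ideal of finite index. We may assume that $p^k\in\fa$. Since $H$ is
the intersection of the kernels of the finitely many characters of $R/H$, one of
them gives an admissible character $\lambda$ of $R$ which vanishes on $\fa$ but on
no ideal of finite index.

Choose $I$ of finite index and $e$ with $t^e\in\fa$ for all $t\in I$. Let
$D\geq e$ be a power of $p$ so large that $p^k\mid\binom Dj$ for $0<j<e$. Then
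$\binom Djt^j\in\fa$ for all $t\in I$ and $0<j\leq D$. So the character
$\theta(v):=\lambda(v_D)$ of $R^{D+1}$ is fixed by $I$, and its orbit under
$(R,+)$ is finite. By Lemma~\ref{lem:semi}, $\theta$ occurs in the restriction of
an admissible representation $\rho$ of $H_D(R)$.

Let $J$ be any ideal of finite index, and pick $s\in J$ with $\lambda(s)\neq0$.
The element $v:=(s,0,\dots,0)\in R^{D+1}$ belongs to $H_D(J)$. Its commutator with
$1\in(R,+)$ is $1\cdot v-v=(0,s,\dots,s)$, on which $\theta$ does not vanish.
Hence $\rho(H_D(J))$ is not contained in the centre $Z$ of the closure of
$\rho(H_D(R))$.

The kernel in the statement is the intersection of the directed family of the
closures of the images of $H_D(J)$, for $J$ admissible of finite index. If it were
central, $\rho$ would map it into the open subgroup $Z$. By compactness, $\rho$
would then map some $H_D(J)$ into $Z$, a contradiction. The last assertion follows
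from this and Theorem~\ref{thm:bohr}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Combine Theorem~\ref{thm:sharp} with Propositions~\ref{prop:square} and
\ref{prop:tame}(i). For discrete $R$ and $L=1$, the group $C_I$ in
Theorem~\ref{thm:bohr} is the Bohr compactification of the abelian group
$U(I)/[U(R),U(I)]$.
\end{proof}

\begin{example}\label{ex:sp4}
The group $H_2$ is the maximal unipotent subgroup of $\Sp_4$ from the
introduction: $v$ corresponds to the symmetric matrix
$\bigl(\begin{smallmatrix}v_0&v_1\\v_1&v_2\end{smallmatrix}\bigr)$. Let
$R:=\Z[X_1,X_2,\dots]$ be discrete. Let $\lambda(f)\in S^1$ be half the sum of the
coefficients of all the monomials $X_{2i-1}X_{2i}$ in $f$. Then $\lambda$ vanishes
on $\fa:=(2,X_1^2,X_2^2,\dots)$, which contains the square of each element of
$I:=(2,X_1,X_2,\dots)$. An ideal of finite index contains $X_{2i}-X_{2j}$ for some
$i\neq j$, and $\lambda(X_{2i-1}(X_{2i}-X_{2j}))\neq0$. So the last proof applies
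with $p=e=D=2$ and $k=1$, and the kernel of $\Bohr{H_2(R)}\to H_2(\hat R)$ is not
central.
\end{example}

\subsection{Triangular and parabolic groups}\label{sub:parabolic}

We now make Theorem~\ref{thm:bohr} explicit for groups built from roots. Let
$P=L\ltimes V$ be the Levi decomposition in one of the following cases.
\begin{enumerate}
\item[(A)] $R$ is any ring, not necessarily commutative, $\Phi=A_{n-1}$, and
$P(R)$ is a group of block upper triangular $n\times n$ matrices with invertible
diagonal blocks.
\item[(B)] $R$ is commutative, and $P$ is a standard parabolic subgroup of a split
reductive group over $\Z$ with root system $\Phi$. If $\Phi$ is not simply laced,
we assume that $R/2R$ is Noetherian. If $\Phi$ has a component of type $G_2$, we
also assume that $R/3R$ is Noetherian.
\end{enumerate}
In both cases we also allow $P=V=U_\Phi$ with $L=1$.

Let $\Delta$ be the set of roots of $V$. Each $v\in V(R)$ is uniquely a product
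$\prod_{\gamma\in\Delta}x_\gamma(v_\gamma)$, taken in order of increasing height.
Let $\Sigma\subseteq\Delta$ be the set of simple roots orthogonal to all roots of
$L$. For $\alpha\in\Sigma$, the map $v\mapsto v_\alpha$ is a homomorphism to
$(R,+)$, and conjugation by $L(R)$ induces an action on this coordinate. In case
(A) it is $s\mapsto g_isg_{i+1}^{-1}$, where $g_i$ and $g_{i+1}$ are two adjacent
blocks of size one. In case (B) it is multiplication by the character of $L$
extending $\alpha$.

Let $Y_\alpha$ be the group of admissible characters of $(R,+)$ with a finite
orbit under this action, and put $B_\alpha:=\Hom(Y_\alpha,S^1)$. All characters of
$\hat R$ belong to $Y_\alpha$, so there is a natural epimorphism
$\pi_\alpha\colon B_\alpha\to\hat R$.

\begin{theorem}\label{thm:parabolic}
In cases \textup{(A)} and \textup{(B)}, $\bb P(R)\cong\bb L(R)\ltimes Q'$, where
\[Q':=\Bigl\{(v,(b_\alpha))\in V(\hat R)\times\prod_{\alpha\in\Sigma}B_\alpha:
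v_\alpha=\pi_\alpha(b_\alpha)\text{ for all }\alpha\in\Sigma\Bigr\}.\]
In other words, the coordinates at $\alpha\in\Sigma$ range over $B_\alpha$, and
all other coordinates range over $\hat R$.
\end{theorem}

For $P=U_\Phi$, the set $\Sigma$ consists of all simple roots and
$B_\alpha=\bb(R,+)$. For $P=\T_n$, again $\Sigma$ consists of all simple roots,
and $B_\alpha$ is dual to the group of admissible characters which vanish on
$(\Gamma-1)R+R(\Gamma-1)$ for some subgroup $\Gamma\leq R^*$ of finite index. This
recovers \cite[Corollary 4.5]{GJK} in the unconditional form obtained in
\cite{KR}, and it identifies the quotient $(\bar R,+)/I_1'$ which appears there.

The proof of the theorem rests on the next lemma. Its case (A) is known from
\cite{GJK,KR}.

\begin{lemma}\label{lem:roots}
Let $R$ and $\Phi$ be as in \textup{(A)} or \textup{(B)}, and let $\rho$ be an
admissible representation of $U_\Phi(R)$. There is an admissible ideal $J$ of
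finite index such that $\rho(x_\gamma(J))=1$ for every non-simple positive root
$\gamma$.
\end{lemma}

\begin{proof}
It is enough to find, for each $\gamma$, some ideal of finite index in the kernel
of $\rho\circ x_\gamma$. These homomorphisms then have finite images, so their
kernels are admissible, and we take for $J$ the largest ideal in their
intersection.

In case (A), let $i<j<k$. By Fact~\ref{fact:centre}, there are only finitely many
maps $t\mapsto\rho([x_{ij}(s),x_{jk}(t)])=\rho(x_{ik}(st))$ as $s$ varies. So the
right ideal $\{s:\rho(x_{ik}(sR))=1\}$ has finite index. It contains the
annihilator of the finite quotient module, which is a two-sided ideal of finite
index.

In case (B), Example~\ref{ex:N}, Proposition~\ref{prop:tame}(i) and
Theorem~\ref{thm:central} give an ideal $I$ of finite index with
$\rho(U_\Phi(I))$ central. Write $\gamma$ as a sum of two positive roots, and
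intersect $\Phi$ with the plane they span. We get a root system of type $A_2$,
$B_2$ or $G_2$ in which $\gamma$ is positive and not simple. Put $m:=1,2,3$,
respectively. Let $\alpha,\beta$ be its simple roots, with $\beta$ short if $m>1$.
Then $\gamma=\alpha+j\beta$ for some $1\leq j\leq m$, or else $m=3$ and
$\gamma=2\alpha+3\beta$.

If $m=3$, the relation
$[x_\alpha(s),x_{\alpha+3\beta}(1)]=x_{2\alpha+3\beta}(\pm s)$ shows that $\rho$
is trivial on $x_{2\alpha+3\beta}(I)$. Up to a factor from this group, we have
\[[x_\alpha(s),x_\beta(t)]=\prod_{j=1}^mx_{\alpha+j\beta}(\epsilon_jst^j)
\qquad(s\in I,\ t\in R)\]
with signs $\epsilon_j$. Let
$\psi_j(s):=\rho(x_{\alpha+j\beta}(\epsilon_js))$ for $s\in I$. These are
homomorphisms into the centre of the image of $\rho$. In additive notation,
\[\sum_{j=1}^m\psi_j(st^j)=0\qquad(s\in I,\ t\in R).\]
Given $t_1,\dots,t_m\in R$, let $(\mu_{ki})$ be the adjugate of the matrix
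$(t_i^j)_{i,j\leq m}$. The determinant of that matrix is
$\delta=\prod_it_i\prod_{i<i'}(t_{i'}-t_i)$. Substituting $(s\mu_{ki},t_i)$ for
$(s,t)$ and summing over $i$, we get $\psi_k(\delta s)=0$. So every $\psi_k$
vanishes on $\fd I$, where $\fd$ is the ideal generated by all such $\delta$.

It remains to show that $\fd I$ has finite index. If $m=1$, then $\fd=R$.
Otherwise the choice $t_i=i$ shows that $\fd$ contains $n_0:=2$ if $m=2$, and
$n_0:=12$ if $m=3$. By assumption $R/n_0R$ is Noetherian, so $\fd$ is finitely
generated and $R/\fd$ is Noetherian. A domain which is a quotient of $R/\fd$ has
at most $m$ elements. Hence the nilradical of $R/\fd$ has finite index, and
$R/\fd$ is finite. Finally, $\fd/\fd I$ is a finitely generated module over the
finite ring $R/I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parabolic}]
As a space, $Q'$ is
$\prod_{\alpha\in\Sigma}B_\alpha\times\hat R^{\Delta\setminus\Sigma}$, so the
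natural map $V(R)\to Q'$ has dense image. By Fact~\ref{fact:PW}, the irreducible
representations of $V(R)$ which factor through $Q'$ are those of the form
\begin{equation}\label{eq:twist}
\tau\otimes\chi,\qquad\chi(v)=\sum_{\alpha\in\Sigma}\chi_\alpha(v_\alpha),
\end{equation}
where $\chi_\alpha\in Y_\alpha$ and $\tau$ is an irreducible representation of
$V(R/J)$ for an admissible ideal $J$ of finite index. Let $Q$ be the group given
by Lemma~\ref{lem:semi} for $L(R)\ltimes V(R)$. By part (ii) of that lemma, all
the representations \eqref{eq:twist} factor through $Q$.

Conversely, let $\sigma$ be an irreducible constituent of $\rho|_{V(R)}$, where
$\rho$ is an admissible representation of $P(R)$. Take $J$ from
Lemma~\ref{lem:roots}. A simple root $\alpha\in\Delta\setminus\Sigma$ is not
orthogonal to some simple root $\beta$ of $L$. Its reflection $s_\beta(\alpha)$ is
then positive and not simple, and $x_\alpha(J)$ is conjugate to
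$x_{s_\beta(\alpha)}(J)$ under $L(R)$. Thus $\rho$ is trivial on $x_\gamma(J)$ for
every $\gamma\in\Delta\setminus\Sigma$, and hence on the group
\[\{v\in V(J):v_\alpha=0\text{ for all }\alpha\in\Sigma\}.\]
This group contains $[V(R),V(J)]$. So $V(J)$ acts in $\sigma$ through a scalar
character $\sum_{\alpha\in\Sigma}\chi_\alpha(v_\alpha)$, with characters
$\chi_\alpha$ of $(J,+)$. By Lemma~\ref{lem:semi}(ii), these are admissible and
have finite $L(R)$-orbits.

Extend each $\chi_\alpha$ to $(R,+)$. Since $J$ is admissible of finite index, the
extension is admissible. A character of $J$ has only finitely many extensions, so
the extension belongs to $Y_\alpha$. Let $\chi$ be the resulting character of
$V(R)$. Then $\sigma\otimes\chi^{-1}$ is trivial on $V(J)$, so $\sigma$ has the
form \eqref{eq:twist}. By Fact~\ref{fact:PW}, $Q\cong Q'$.
\end{proof}

\begin{remark}
If $\Phi$ is irreducible of rank at least $2$, every root is positive and not
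simple for some choice of positive roots. So Lemma~\ref{lem:roots} shows that, for
Noetherian $R$, a normal subgroup of finite index in the elementary Chevalley
group contains $x_\gamma(J)$ for all roots $\gamma$ and some ideal $J$ of finite
index. In \cite[Section 3]{RR} this is proved for all commutative rings, but
assuming in types $C_n$ and $G_2$ that $2$ is invertible.
\end{remark}

We have not computed $\bb L(R)$ for nonabelian reductive $L$. Over a ring which is
not tame, Theorem~\ref{thm:central} still applies, but Theorem~\ref{thm:sharp}
shows that the description in Theorem~\ref{thm:bohr} must fail for some $U$. The
simplest such case leads to the following question.

\begin{question}
Is there an explicit description of the Bohr compactification of the maximal
unipotent subgroup of $\Sp_4(\Z[X_1,X_2,\dots])$?
\end{question}

\end{document}
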